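\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pa}{\operatorname{par}}

\begin{document}

\title[A short proof of the limit theorems for VRJP on trees]{A short proof of the limit theorems for vertex-reinforced jump processes on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
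Collevecchio proved that the distance from the root of the vertex-reinforced jump process on the $b$-ary tree, $b\ge3$, obeys a strong law of large numbers with positive speed and a central limit theorem. We give a short, self-contained proof. The estimates come from one inequality for a product of local times, and the path is cut directly into independent pieces. The proof also shows that the limiting variance is positive, and it extends to the binary tree.
\end{abstract}

\maketitle

\section{Introduction}

The vertex-reinforced jump process (VRJP) on a locally finite graph is the right-continuous process $\X=\{X_t,\,t\ge0\}$ which, given its past up to time $t$, jumps to each neighbor $y$ of $X_t$ at rate
\[
L(y,t):=1+\int_0^t\1_{\{X_s=y\}}\,\dd s .
\]
We call $L(y,t)$ the weight of $y$ at time $t$. Our graph is the tree $\Gcal_b$ in which every vertex has $b$ children. The process starts at the root $\rho$, and $|v|$ is the distance from $\rho$ to $v$.

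The model was proposed by Werner and first analyzed by Davis and Volkov \cite{DV02,DV04}, who proved recurrence on the integers and transience on $\Gcal_b$ for $b\ge4$. Collevecchio \cite{C06} obtained transience for $b=3$, and Basdevant and Singh \cite{BS} found the exact criterion on Galton--Watson trees, which gives transience for $b=2$. Chen and Zeng \cite{CZ} proved that the speed is positive on a class of Galton--Watson trees that includes $\Gcal_b$, $b\ge2$. They use the random environment representation of Sabot and Tarr\`es \cite{ST} and techniques of Aid\'ekon \cite{A}.

We give a new proof of the main theorem of \cite{C09}, adding the fact that the variance does not vanish.

\begin{theorem}\label{main}
For VRJP on $\Gcal_b$, $b\ge3$, there are constants $K_b^{(1)},K_b^{(2)}\in(0,\infty)$ such that, as $t\to\infty$,
\[
\frac{|X_t|}{t}\longrightarrow K_b^{(1)}\quad\text{a.s.},
\qquad\qquad
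\frac{|X_t|-K_b^{(1)}t}{\sqrt t}\Longrightarrow \mathrm{Normal}\big(0,K_b^{(2)}\big).
\]
\end{theorem}

The proof in \cite{C09}, the only one of the central limit theorem that we know, controls the first cut level by percolation, and then estimates the range and the local times separately. Its pieces of path are linked by a Markov chain, so it also needs a Doeblin condition and a limit theorem for one-dependent sequences. Two observations replace these steps. First, a supermartingale built from reciprocals of weights gives transience, the tail of the weight of the root, and the tail of the size of a finite excursion, all at once (Proposition~\ref{product}). Second, for a fixed $a>1$, we cut the path at a vertex when its weight must exceed $a$ before the process can step back, but never does. The first condition concerns only the edge above the vertex and the second only the subtree below it, so the pieces are independent.

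Several tools are borrowed. The restriction principle and drift computations for VRJP on two vertices are due to Davis and Volkov \cite{DV02,DV04}. The branching Markov chain of weights is that of Basdevant and Singh \cite{BS}, and products over a generation are a classical device for branching processes (see \cite{N}). Cut times were used for reinforced walks on trees in \cite{DKL}, and we search for one by successive trials as in \cite{SZ}. From \cite{C09} we keep the extension processes, and the idea of bounding a cut time by a sum of local times of extensions and applying H\"older's inequality. No estimate from these papers is assumed. Section~\ref{binary} treats $b=2$ and is not needed for Theorem~\ref{main}.

\section{Preliminary definitions}

Write $\pa(v)$ for the parent of $v$, $\Lambda_v$ for the subtree formed by $v$ and its descendants, and $T(v)$ for the hitting time of $v$.

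We use the Poisson construction (see \cite{S,C09}). Each ordered pair $(u,v)$ of neighbors carries an independent Poisson process $P(u,v)$ of rate one, and $\X$ jumps from $u$ to $v$ whenever the clock $\int_0^t\1_{\{X_s=u\}}L(v,s)\,\dd s$ reaches a point of $P(u,v)$. The total jump rate at time $t$ is at most $b+1+t$. Hence, a.s., the process does not explode and does not jump at any given time.

If $\Jcal$ is a subtree, the same rule and the same Poisson processes define a VRJP on $\Jcal$, started at the vertex of $\Jcal$ closest to $\rho$. It is called the \textbf{extension} to $\Jcal$. While $\X$ is outside $\Jcal$, the weights and clocks of $\Jcal$ stand still, and $\X$ can re-enter $\Jcal$ only where it left. This gives the \textbf{restriction principle}: observed only while it is in $\Jcal$, the process $\X$ is an initial segment of the extension to $\Jcal$.

Let $\omega$ be the family of all the Poisson processes, and let $\omega^v$ be the subfamily attached to the edges of $\Lambda_v$. Identify $\Lambda_v$ with $\Gcal_b$. For any object $F=F(\omega)$ we write
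\[
F^v:=F(\omega^v).
\]
Thus $\X^v$ is the extension to $\Lambda_v$. With $R:=L(\rho,\infty)$, the restriction principle gives $L(v,\infty)\le R^v$.

Let $\Hcal_v$ be the $\sigma$-algebra generated by the Poisson processes not in $\omega^v$, which include those of the edge above $v$. The path of $\X$ up to $T(v)$ is $\Hcal_v$-measurable, while $\omega^v$ is a copy of $\omega$ independent of $\Hcal_v$. Suppose that $V$ is a random vertex defined on an event $A$, that $F,G\ge0$, and that $G\1_{A\cap\{V=v\}}$ is $\Hcal_v$-measurable for every $v$. Summing over $v$, we get
\begin{equation}\label{fresh}
\E[G\,F^V;A]=\E[G;A]\,\E[F].
\end{equation}

\section{The weights satisfy a product inequality}

For $v\ne\rho$, consider the extension to the edge $\{\pa(v),v\}$. For $t\ge1$, let $\Psi_v(t)$ be the weight of $v$ at the instant when this process is at $\pa(v)$ and $\pa(v)$ has weight $t$. If the weights of $\pa(v)$ and $v$ are $t$ and $x$, the process leaves $\pa(v)$ at rate $x$ and returns after an exponential time of rate $t$. So the $\Psi_v$ are independent copies of a Markov process $\Psi$ with $\Psi(1)=1$, which at time $t$ jumps at rate $x$ from $x$ to $x+\xi/t$, where $\xi$ is a standard exponential variable. The rate is linear and the jumps have mean at most one, so $\Psi$ does not explode.

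\begin{lemma}\label{edge}
For $t\ge1$ we have $\E[1/\Psi(t)]\le 3/(t+2)$.
\end{lemma}

\begin{proof}
At time $t$ and in state $x\ge1$, the drift of $1/\Psi$ is
\[
x\,\E\Big[\frac1{x+\xi/t}-\frac1x\Big]
=-\int_0^\infty\frac{ue^{-u}}{tx+u}\,\dd u
\le-\frac1{tx+2}\le-\frac1{(t+2)x},
\]
by Jensen's inequality for the probability density $ue^{-u}$, whose mean is $2$. Hence $(t+2)/\Psi(t)$ is a nonnegative local supermartingale, and so a supermartingale. It starts at $3$.
\end{proof}

For $t\ge1$ define
\[
\phi(t):=\frac{(t+2)^3}{27\,t},\qquad \theta_t:=\inf\{s\colon L(\rho,s)>t\}.
\]
The function $\phi$ is strictly increasing and $\phi(1)=1$. Since $b\ge3$, Lemma~\ref{edge} gives
\begin{equation}\label{onestep}
\phi(t)\,\E[1/\Psi(t)]^b\le 1/t .
\end{equation}
On the event $\{R>t\}$ we have $\theta_t<\infty$, $X_{\theta_t}=\rho$ and $L(\rho,\theta_t)=t$.

\begin{proposition}\label{product}
For every $t>1$,
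\begin{equation}\label{prod}
\E\Big[\prod_{v}\phi\big(L(v,\theta_t)\big)\,;\,R>t\Big]\le\frac1t .
\end{equation}
\end{proposition}

\begin{proof}
Put $Z_\rho:=t$ and $Z_v:=\Psi_v(Z_{\pa(v)})$ for $v\ne\rho$, and let
\[
M_n:=\prod_{|v|<n}\phi(Z_v)\prod_{|v|=n}\frac1{Z_v}.
\]
Condition on the $\Psi_v$ with $|v|\le n$ and apply \eqref{onestep} at each vertex of level $n$. This gives $\E[M_{n+1}]\le\E[M_n]$, so $\E[M_n]\le M_0=1/t$.

Suppose that $R>t$. At time $\theta_t$ the process is at the root, so the extension to each edge $\{\pa(v),v\}$, at the corresponding time, is at $\pa(v)$. By the restriction principle, $L(v,\theta_t)=\Psi_v(L(\pa(v),\theta_t))$, and by induction $L(v,\theta_t)=Z_v$ for all $v$. Only finitely many vertices are visited by time $\theta_t$, and the others have weight one. Hence $M_n$ equals the product in \eqref{prod} for all large $n$, and Fatou's lemma completes the proof.
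\end{proof}

Keeping only the factor of the root in \eqref{prod}, we get $\P(R>t)\le 27/(t+2)^3$. In particular,
\begin{equation}\label{Rmoment}
\E[R^{5/2}]<\infty .
\end{equation}

\section{$\tau_1$ has a finite second moment}\label{cut}

For $v\ne\rho$, let $S_v$ be the weight of $v$ when the extension to $\{\pa(v),v\}$ first jumps from $v$ to $\pa(v)$. The variables $S_v$ are i.i.d., each depends only on its own edge, and $S_v>1$ a.s. Fix $a>1$ so close to $1$ that
\[
\varepsilon:=\P(S_v\le a)\le b^{-3}.
\]

\begin{definition}
A vertex $v\neq\rho$ is \textbf{sticky} if $S_v>a$. The root is not sticky.
\end{definition}

By the restriction principle, $\X$ cannot jump from a sticky vertex to its parent until the weight of that vertex has exceeded $a$.

Let $\Ccal$ be the set of vertices $u$ such that the path from $\rho$ to $u$, including $u$, contains no sticky vertex. Put $W:=\sum_{u\in\Ccal}R^u$.

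\begin{lemma}\label{cluster}
$\E[W^{5/2}]<\infty$.
\end{lemma}

\begin{proof}
The event $\{u\in\Ccal\}$ has probability $\varepsilon^{|u|}$ and is independent of $R^u$. Since $b\varepsilon^{2/5}<1$, Minkowski's inequality and \eqref{Rmoment} give
\[
\|W\|_{5/2}\le\|R\|_{5/2}\sum_{k\ge0}b^k\varepsilon^{2k/5}<\infty.\qedhere
\]
\end{proof}

Let $V_0:=\rho$, and let $V_1,V_2,\dots$ be the sticky vertices visited by $\X$, in order of first visit. Let $\Pi(t)$ be the number of vertices visited before time $t$. Every vertex $u$ lies in $\Ccal^v$, where $v$ is the last sticky vertex on the path from $\rho$ to $u$, or $v=\rho$ if there is none. Also $L(u,t)\le R^u$. So, if exactly $k$ sticky vertices are visited before time $t$, then
\begin{equation}\label{timebound}
t+\Pi(t)=\sum_{u\colon T(u)<t}L(u,t)\le\sum_{j=0}^{k}W^{V_j}.
\end{equation}
All the $W^v$ are finite a.s., so letting $t\to\infty$ shows that the sequence $(V_j)$ is infinite a.s.

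We now look for a vertex below which the process stays forever. A \textbf{trial} at a sticky vertex $v$ begins at time $T(v)$. It \emph{succeeds} if $R^v\le a$, and then $\X$ follows $\X^v$ forever. Otherwise $\X$ follows $\X^v$ at least until the weight of $v$ passes $a$, and at that moment the trial \emph{fails}. The first trial is at $V_1$. After each failure, the next trial is at the next new sticky vertex.

\begin{definition}
Let $\nu_1$ be the vertex of the successful trial, and let $J$ be its index, so that $\nu_1=V_J$. The first \textbf{cut time} is $\tau_1:=T(\nu_1)$. We set $\Pi_1:=\Pi(\tau_1)$.
\end{definition}

\begin{lemma}\label{trials}
Almost surely some trial succeeds, and $\E[z^J]<\infty$ for $z:=\phi(a)>1$.
\end{lemma}

\begin{proof}
On $\{R>a\}$, let $N-1$ be the number of sticky vertices visited by time $\theta_a$. The process has jumped from each of them to its parent, so each has weight greater than $a$ at time $\theta_a$. The root has weight $a$. Therefore \eqref{prod} gives
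\begin{equation}\label{failure}
\E[z^N;R>a]\le 1/a .
\end{equation}

Let $A_i$ be the event that there is an $i$-th trial. On $A_i$, let $U_i=V_{J_i}$ be its vertex. Then $J_1=1$, $A_{i+1}=A_i\cap\{R^{U_i}>a\}$, and $J_{i+1}=J_i+N^{U_i}$ on $A_{i+1}$. The event $A_i\cap\{U_i=v,\,J_i=j\}$ is determined by the path up to $T(v)$ and by which vertices of that path are sticky, so it belongs to $\Hcal_v$. By \eqref{fresh} and \eqref{failure},
\[
\E[z^{J_{i+1}};A_{i+1}]\le a^{-1}\,\E[z^{J_i};A_i].
\]
Hence $\sum_i\E[z^{J_i};A_i]<\infty$. This shows that the number of trials is finite a.s., so the last one succeeds. The same sum bounds $\E[z^J]$.
\end{proof}

\begin{proposition}\label{moment}
$\E[(\tau_1+\Pi_1)^2]<\infty$.
\end{proposition}

\begin{proof}
Since $\{V_j=v\}\in\Hcal_v$, it follows from \eqref{fresh} that each $W^{V_j}$ has the law of $W$. By \eqref{timebound} and the inequalities of Minkowski and H\"older,
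\[
\|\tau_1+\Pi_1\|_2\le\sum_{j\ge0}\big\|W^{V_j}\1_{\{J>j\}}\big\|_2
\le\|W\|_{5/2}\sum_{j\ge0}\P(J>j)^{1/10}.
\]
This is finite by Lemmas~\ref{cluster} and~\ref{trials}.
\end{proof}

\section{Splitting the path into independent pieces}\label{split}

After time $\tau_1$ the process follows $\X^{\nu_1}$, so we can repeat the construction in $\Lambda_{\nu_1}$. Put $\nu_0:=\rho$ and $B:=(\tau_1,|\nu_1|,\Pi_1)$. Recursively, let $\nu_{n+1}$ be the vertex of the successful trial of $\X^{\nu_n}$, and let
\[
(\Delta_{n+1},D_{n+1},\Pi_{n+1}):=B^{\nu_n}.
\]
Then $\tau_n:=T(\nu_n)=\Delta_1+\dots+\Delta_n$ and $|\nu_n|=D_1+\dots+D_n$. The vertices visited in a piece form a connected set, so
\begin{equation}\label{within}
1\le D_{n+1}\le\Pi_{n+1},\qquad 0\le|X_t|-|\nu_n|\le\Pi_{n+1}\quad\text{for }\tau_n\le t<\tau_{n+1}.
\end{equation}
By \eqref{prod} we have $\P(R\le a)>0$, and we set $\Q:=\P(\,\cdot\mid R\le a)$.

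\begin{lemma}\label{iid}
The vectors $(\Delta_n,D_n,\Pi_n)$, $n\ge1$, are independent and square integrable. For $n\ge2$, each has the law of $B$ under $\Q$.
\end{lemma}

\begin{proof}
Let $A(v)\in\Hcal_v$ be the event that a trial takes place at $v$. Then
\[
\{\nu_1=v\}=A(v)\cap\{R^v\le a\}.
\]
On this event the root is not visited after $T(v)$, so
\[
(B,R)=\big((T(v),|v|,\Pi(T(v))),\,L(\rho,T(v))\big),
\]
and the right-hand side is $\Hcal_v$-measurable. Hence, given $\nu_1=v$, the family $\omega^v$ has law $\Q$ and is independent of $(B,R)$. Summing over $v$, we find that $\omega^{\nu_1}$ has law $\Q$ and is independent of $(B,R)$.

This remains true after conditioning on $\{R\le a\}$. So, under both $\P$ and $\Q$, the family $\omega^{\nu_1}$ has law $\Q$ and is independent of $B$. Iteration gives the independence and the laws. Square integrability follows from Proposition~\ref{moment}, \eqref{within} and $\Q\le\P/\P(R\le a)$.
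\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mu:=\E[\Delta_2]\in(0,\infty)$, and define
\[
K_b^{(1)}:=\frac{\E[D_2]}{\mu},\qquad Y_n:=D_n-K_b^{(1)}\Delta_n,\qquad K_b^{(2)}:=\frac{\E[Y_2^2]}{\mu}.
\]
The variables $Y_n$, $n\ge2$, are i.i.d.\ and centered. Both constants are finite, and $K_b^{(1)}>0$ because $D_2\ge1$. If $K_b^{(2)}$ were zero, then under $\Q$ the jump time $\tau_1$ would a.s.\ be an integer multiple of $1/K_b^{(1)}$. This is impossible, since a.s.\ $\X$ has no jump in a given countable set of times.

Let $n(t):=\max\{n\colon\tau_n\le t\}$. The strong law of large numbers gives $\tau_n/n\to\mu$, and so $n(t)/t\to1/\mu$ a.s. By \eqref{within},
\[
\Big|\,|X_t|-K_b^{(1)}t-\sum_{i=1}^{n(t)}Y_i\,\Big|\le\Pi_{n(t)+1}+K_b^{(1)}\Delta_{n(t)+1}.
\]
A sequence of identically distributed, square integrable variables is $o(\sqrt n)$ a.s., by the Borel--Cantelli lemma. Therefore
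\[
|X_t|-K_b^{(1)}t=\sum_{i=2}^{n(t)}Y_i+o(\sqrt t)\qquad\text{a.s.}
\]
The sum is $o(t)$ a.s.\ by the strong law. Divided by $\sqrt t$, it converges in distribution to $\mathrm{Normal}(0,K_b^{(2)})$ by Anscombe's theorem, stated in the Appendix.
\end{proof}

\section{The binary tree}\label{binary}

For $b=2$ the law of large numbers follows from \cite{CZ}. We have not found the central limit theorem in the literature.

\begin{proposition}
Theorem~\ref{main} also holds for $b=2$.
\end{proposition}

\begin{proof}
Sections~\ref{cut} and~\ref{split} use the assumption $b\ge3$ only through two facts. The first is that, for some strictly increasing $\phi$ with $\phi(1)=1$, the left-hand side of \eqref{prod} is less than $1$ for every $t>1$. The second is \eqref{Rmoment}. We check both for $b=2$.

Let $g(x):=2/(x+1)$ and $\kappa(t):=\E[\xi/(2t+\xi)]$. In state $x\ge1$, the drift of $g(\Psi)$ is
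\[
-g(x)\,\E\Big[\frac{x\xi}{t(x+1)+\xi}\Big]\le-\kappa(t)g(x),
\]
so $\E[g(\Psi(t))]\le\exp(-\int_1^t\kappa)$. Put $\phi(t):=g(t)\exp(2\int_1^t\kappa)$. Jensen's inequality, used as in Lemma~\ref{edge}, gives $\kappa(t)>1/(2t+2)$, so $\phi$ is strictly increasing. Moreover $\phi(t)\,\E[g(\Psi(t))]^2\le g(t)$. The proof of Proposition~\ref{product}, with $g(Z_v)$ in place of $1/Z_v$, now bounds the left-hand side of \eqref{prod} by $g(t)<1$. This is the first fact. It also gives $\P(R>t)=O(t^{-1})$.

For $p\ge1$ we have $(1+y)^{-p}\le1/(1+py)$ for $y\ge0$. So the drift of $\Psi^{-p}$ is at most
\[
-x^{-p}\,\E\Big[\frac{px\xi}{tx+p\xi}\Big]\le-\frac{p}{t+2p}\,x^{-p},
\]
and $\E[\Psi(t)^{-p}]=O(t^{-p})$. If $R>t$, then $R^v\ge L(v,\theta_t)=\Psi_v(t)$ for both children $v$ of the root. The four variables $R^v,\Psi_v(t)$ are independent, so
\[
\P(R>t)\le\P\big(R^v\ge\Psi_v(t)\big)^2.
\]
Thus $\P(R>t)=O(t^{-p})$ implies $\P(R>t)=O(t^{-2p})$. Taking $p=1$ and then $p=2$ proves \eqref{Rmoment}.
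\end{proof}

\section{Appendix}

We used the following classical form of the central limit theorem (see \cite{An} or \cite[Section~1.3]{G}).

\begin{theorem}[Anscombe]
Let $Y_1,Y_2,\dots$ be i.i.d.\ with mean zero and variance $\sigma^2\in(0,\infty)$. Let $n(t)$ be integer-valued random variables, not necessarily independent of the $Y_i$, such that $n(t)/t\to\lambda$ in probability for a constant $\lambda\in(0,\infty)$. Then
\[
\frac1{\sqrt t}\sum_{i=1}^{n(t)}Y_i\Longrightarrow\mathrm{Normal}(0,\lambda\sigma^2).
\]
\end{theorem}

\end{document}
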